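\documentclass[oneside,reqno]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section} \numberwithin{lem}{section}
\numberwithin{thm}{section} \numberwithin{cor}{section}
\numberwithin{pro}{section} \numberwithin{rem}{section}
\begin{document}
\title[Intersections of real Painlev\'e-I transcendents]{Intersections
of real Painlev\'e-I transcendents and two-point problems on the whole
axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 34M55, 34B15; Secondary: 34C10.}
\keywords{Painlev\'e transcendent, exact multiplicity, non-degeneracy,
Joshi--Kitaev conjectures}

\begin{abstract}
We prove that two real solutions of $y''=6y^2-x$ meet at most twice,
common poles included, unless both are asymptotic to $-\sqrt{x/6}$, in
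which case they meet infinitely often. Joshi and Kitaev had obtained
this bound on the negative semi-axis. We deduce the exact number of
solutions of the Dirichlet problem on an arbitrary interval, under a
sharp restriction on the right boundary value. We also answer their
question on the Neumann and mixed problems, and prove the uniqueness
that they conjectured for their extremal solutions. The main step is to
subtract the two solutions from a third one. This leads to a nonlinear
Schr\"odinger equation whose potential has a single well.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The problem}
In \cite{JK}, Joshi and Kitaev developed a qualitative theory, for
$x\le0$, of the real solutions of the first Painlev\'e equation
\begin{equation}\label{P}
y''=6y^2-x.
\end{equation}
As in that paper, a \emph{solution} is real valued and is considered on
a maximal pole-free interval $(p_-,p_+)$. The end $p_-$ is always finite
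\cite[Prop.~2.1]{JK}. Near a pole $p$, a solution has the form
\begin{equation}\label{laurent}
y_{p,c}(x)=\frac1{(x-p)^2}+\frac p{10}(x-p)^2+\frac16(x-p)^3
+c(x-p)^4+\cdots .
\end{equation}
Two solutions with overlapping intervals \emph{meet} at $e$ if they take
the same finite value there, or if $e$ is a pole at the same end of both
intervals. We call a solution \emph{escaping} if $p_+<\infty$ or if it
is positive for all large $x$.

At a point $e$ we consider three types of condition:
\[
{\rm(D)}\ \ y(e)=\alpha\in\mathbb R,\qquad
{\rm(P)}\ \ y(e)=\infty\ \text{(a pole)},\qquad
{\rm(N)}\ \ y'(e)=\gamma\in\mathbb R .
\]
Given $-\infty<a<b<\infty$, we study the problem
\begin{equation}\label{BVP}
\left\{\begin{array}{l}
y''=6y^2-x,\ \text{with no poles in }(a,b),\\
\text{one prescribed condition at }a\text{ and one at }b.
\end{array}\right.
\end{equation}
A solution is \emph{degenerate} if the equation
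\begin{equation}\label{lin}
\psi''=12y\psi
\end{equation}
has a nontrivial solution with $\psi=0$ at the ends of type (D) or (P),
and $\psi'=0$ at the ends of type (N). We call such a $\psi$ a
\emph{kernel element}.

Three extremal problems are attached to \eqref{BVP}:
\begin{align*}
X(x_0)&=\inf\{p_-(y):\ y\text{ is regular at }x_0\},\\
X_{\min}(x_0)&=\inf\{a<x_0:\ y'(a)=0\text{ for some }y
\text{ regular on }[a,x_0]\},\\
X_-(x_0)&=\inf\{p_-(y):\ y'(x_0)\le0\}\qquad(x_0\le0).
\end{align*}
For $x_0\le0$ these are the functions of \cite[\S2]{JK}. A solution is
\emph{extremal} if it realizes the infimum, a pole at $x_0$ being
allowed in the first two problems. The third problem can also be posed
in reverse, by prescribing the left pole and pushing the minimum as far
to the right as possible. This defines the inverse function $\Xi_{\min}$
of $X_-$.

\subsection{Formal analysis as $x\to\infty$}
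For $b>0$, put $\lambda=(b/6)^{1/4}$, $s=\lambda(x-b)$ and
$y=\lambda^2u(s)$. Then \eqref{P} becomes
\begin{equation}\label{scaled}
u''=6(u^2-1)-\lambda^{-5}s .
\end{equation}
The limit equation has a center at $u=-1$, surrounded by a loop
homoclinic to the saddle $u=1$. Orbits inside the loop cross each other
again and again, whereas an orbit that reaches $u\ge1$ has not completed
an oscillation. This suggests that few intersections occur for escaping
solutions, and that $y(b)=\sqrt{b/6}$ is a threshold for \eqref{BVP}.
The picture is only heuristic. It says nothing about moderate $x$, or
about solutions that linger near the saddle.

\subsection{Rigorous known results}
The closest earlier work is \cite{JK}. Using a lemma of Moore and Nehari
\cite{MN}, its authors proved that two solutions meet at most twice in
$x\le0$. They deduced that the Dirichlet problem has zero, one or two
solutions when $b\le0$, and that the extremal solution for $X(x_0)$ is
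unique when $x_0\le0$. They left the following open
\cite[\S\S1.9--1.10]{JK}.
\begin{itemize}
\item They conjectured the uniqueness of the extremal solutions for
$X_{\min}$ and $\Xi_{\min}$.
\item They asked about the Neumann and mixed problems in $x\le0$.
\item They deferred the positive semi-axis, and the continuation of the
extremal functions to it, to a sequel. To our knowledge it has not
appeared.
\end{itemize}

On the positive semi-axis, Holmes and Spence \cite{HS} found two
solutions with $y(0)=0$ and $y\sim\sqrt{x/6}$. Hastings and Troy
\cite{HT} showed, with the help of numerical calculations, that there
are no others. Sourdis \cite{S} gave an analytic proof of this, and
showed that both solutions are non-degenerate. By the classification of
Kapaev \cite{K},
\begin{equation}\label{kap}
p_+=\infty\quad\Longrightarrow\quad y\sim\sqrt{x/6}\ \ \text{or}\ \
y\sim-\sqrt{x/6}\quad\text{as }x\to\infty .
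\end{equation}
The dependence of the asymptotic type on large initial or pole data is
studied in \cite{LL,LLW}.

\subsection{The main results}
\begin{thm}\label{T1}
Two distinct solutions of \eqref{P} meet at most twice if at least one
of them is escaping. Otherwise they meet infinitely often.
\end{thm}

For problem \eqref{BVP} we make one of two assumptions.
\begin{itemize}
\item[(A)] $b\le0$, and both conditions are arbitrary.
\item[(B)] The condition at $b$ is $y(b)=\beta\in\mathbb R\cup\{\infty\}$,
with $\beta\ge\sqrt{b/6}$ if $b>0$. The condition at $a$ is (D), (P), or
(N) with $\gamma\ge0$.
\end{itemize}

\begin{thm}\label{T2}
Under {\rm(A)} or {\rm(B)}, problem \eqref{BVP} has either no solution,
or one solution, which is degenerate, or two solutions, which are
non-degenerate and strictly ordered in $(a,b)$.

If the condition at $b$ is {\rm(D)} or {\rm(N)}, with datum $\beta$,
these cases occur for $\beta<\beta_*$, $\beta=\beta_*$ and
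$\beta>\beta_*$ respectively. The threshold
$\beta_*\in\mathbb R\cup\{\infty\}$ does not depend on $\beta$.
\end{thm}

The bound $\beta\ge\sqrt{b/6}$ is sharp, in the sense that no factor
$\kappa<1$ can be inserted in it (Proposition \ref{sharp}). For
unrestricted data we have the following.

\begin{cor}\label{C1}
Let both conditions be of type {\rm(D)} or {\rm(P)}. If \eqref{BVP} has
more than two solutions, then an escaping solution must lie above all
the others. In particular, at most two escaping solutions pass through
any two given points.
\end{cor}

For $x_0\in\mathbb R$, let $\ell(x_0,c)$ be the first pole of
$y_{x_0,c}$ to the left of $x_0$. Let $m(x_0,c)$ be the critical point of
$y_{x_0,c}$ between these two poles, which is unique by Lemma
\ref{trap}. For $x_0\le0$, let $k(x_0,t)$ be the left pole of the
solution with $y(x_0)=t$ and $y'(x_0)=0$.

\begin{thm}\label{T3}
Each of the functions $\ell(x_0,\cdot)$, $m(x_0,\cdot)$, $k(x_0,\cdot)$
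tends to $x_0$ at $\pm\infty$ and has exactly one critical point, a
non-degenerate minimum. The minimum values are $X(x_0)$, $X_{\min}(x_0)$
and $X_-(x_0)$ respectively. Each of the three extremal problems has
exactly one extremal solution, and so does the problem for $\Xi_{\min}$.
The functions $X$ and $X_{\min}$ are real analytic and strictly
increasing on $\mathbb R$, and so is $X_-$ on $(-\infty,0]$.
\end{thm}

\subsection{Method of proof}
The key idea is that of Sourdis \cite{S}. If $Y$ is a solution that lies
above $y$, then $w=Y-y$ is a positive solution of
\begin{equation}\label{NLS}
w''-12Yw+6w^2=0,
\end{equation}
and the uniqueness theory for ground states can be brought to bear. In
\cite{S}, $Y$ is one particular increasing solution on a half-line.

Here no such solution is available in advance. We construct $Y$ from the
very intersections that we wish to exclude, and only on the part of the
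interval where they occur is it required to dominate both solutions. In
general $Y$ is not monotone. We show, however, that it has a single
well, and this keeps the energy of $w$ positive.

We then compare energies by means of the function of Kawano, Yanagida
and Yotsutani \cite{KYY}, as in \cite{KT,FMT,S}. We use it in the manner
of Shioji and Watanabe \cite{SW}, who allow the derivative of the energy
to change sign once and need no prior bound on the number of
intersections. The same computation gives non-degeneracy.

Under (A), a short energy identity in the spirit of \cite{MN} can
replace all of this, and it covers every Neumann datum. It loses its
sign when $x>0$.

\subsection{Extensions}
We do not count the non-escaping solutions of \eqref{BVP} when
$\beta<\sqrt{b/6}$. Nor do we address the conjectures of \cite{JK} on an
approximate symmetry of the initial slope, or on the finer behavior of
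the extremal solutions. We expect our arguments for finite data to
persist when $x$ is replaced in \eqref{P} by any function with positive
derivative.

\subsection{Outline of the paper}
Section \ref{sec2} constructs $Y$ and proves that the energy is
positive. Section \ref{sec3} bounds the number of intersections and
treats the linearized problem. Section \ref{sec4} contains the shooting
arguments, and Section \ref{sec5} the proofs of the main results. The
comparison of energies is carried out in Appendix \ref{app}.

\subsection{Notation}
Primes denote derivatives in $x$, or in the only variable of a function.
The Wronskian is $W(f,g)=f'g-fg'$. Values at a pole are understood as
limits.

\section{Construction of the reference solution $Y$}\label{sec2}
\subsection{Local properties of solutions}
We use two classical facts; see \cite[Ch.~1]{GLS} and \cite[\S3]{JK}.
\begin{itemize}
\item[(F1)] Every solution continues meromorphically to $\mathbb C$, with
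poles of the form \eqref{laurent}. Each pair $(p,c)$ determines exactly
one solution, and $y_{p,c}(x)-(x-p)^{-2}$ is analytic in $(x,p,c)$ near
$x=p$.
\item[(F2)] Away from its poles, the continued solution depends
analytically on the Cauchy data at a regular point. If it has a pole at
$p_0$, then nearby solutions have exactly one pole near $p_0$. The data
$(p,c)$ of that pole are local analytic coordinates, equivalent to the
Cauchy data.
\end{itemize}
Near a pole, the solutions of \eqref{lin} are therefore spanned by
\begin{equation}\label{basis}
\partial_py_{p,c}=2(x-p)^{-3}+\cdots,\qquad
\partial_cy_{p,c}=(x-p)^4+\cdots .
\end{equation}

The solutions that satisfy a given condition at $e$ form an analytic
family $y_\tau$, $\tau\in\mathbb R$. Here $\tau$ is $y'(e)$, $c$ or
$y(e)$, for (D), (P) or (N) respectively. Let $d$ be either
$\partial_\tau y_\tau$ or the difference of two distinct members of the
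family. Then $d$ is analytic at $e$. It has a zero there of order exactly
one for (D), and exactly four for (P), while $d(e)\ne0=d'(e)$ for (N).
Consequently,
\begin{equation}\label{ends}
\text{for two such functions,}\quad
d_1/d_2\text{ is analytic and nonzero at }e,\quad W(d_1,d_2)(e)=0 .
\end{equation}
Every kernel element is a multiple of $\partial_\tau y_\tau$. Finally,
distinct solutions cross transversally at every finite intersection.

\subsection{The shape of $Y$}
The next lemma says that a solution never returns to the level of a
local maximum. Estimates of this kind go back at least to \cite{HS}.

\begin{lem}\label{trap}
Suppose that $y'(x_1)=0$ and $y''(x_1)\le0$. Then $x_1\ge0$,
$p_+=\infty$, and
\[
y(x)<y(x_1)\le\sqrt{x_1/6}\qquad\text{for all }x>x_1 .
\]
\end{lem}
\begin{proof}
Let $h=y(x_1)$, so that $6h^2\le x_1$. We have $y<h$ just to the right of
$x_1$, since $y'''(x_1)=-1$. The function
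\[
G=\tfrac12(y')^2-2(y^3-h^3)+x(y-h)
\]
satisfies $G(x_1)=0$ and $G'=y-h$. At a first point $x_2>x_1$ with
$y(x_2)=h$, we would have both $G(x_2)<0$ and
$G(x_2)=\frac12y'(x_2)^2$. So $y<h$ on $(x_1,p_+)$, and this excludes a
pole.
\end{proof}

\begin{cor}\label{well}
Assume {\rm(B)}, and let $Y$ solve \eqref{BVP}. There is $x_*\in[a,b]$
such that $Y'<0$ on $(a,x_*)$ and $Y'>0$ on $(x_*,b)$. If the condition
at $a$ is {\rm(N)}, then $x_*=a$.
\end{cor}
\begin{proof}
A critical point in $[a,b)$ with $Y''\le0$ would give $b>0$ and
$Y(b)<\sqrt{b/6}$, contrary to (B). Hence $Y''>0$ at every zero of $Y'$
in $[a,b)$. Both assertions follow, the second because $\gamma\ge0$.
\end{proof}

\subsection{Existence of $Y$}
\begin{pro}\label{lift}
Let the condition at $b$ be {\rm(D)} or {\rm(P)}, and let $y$ solve
\eqref{BVP}. Let $\tilde y$ be another solution of \eqref{P} which
satisfies the condition at $a$ and meets $y$ at $e\in(a,b]$. Then
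\eqref{BVP} has a solution $Y$ such that
\[
Y\ge y\ \text{ in }(a,b),\qquad Y\ge\tilde y\ \text{ in }(a,e).
\]
\end{pro}
\begin{proof}
We look for $Y=y+v$, where
\begin{equation}\label{veq}
v''=12yv+6v^2 .
\end{equation}
Put $\underline v=\max\{\tilde y-y,0\}$ on $(a,e)$ and $\underline v=0$
on $[e,b)$. This function is bounded and continuous. It solves
\eqref{veq} except at finitely many points, where its derivative jumps
upwards. It vanishes at the ends of type (D) or (P), and has zero
derivative at an end of type (N). Thus it is a lower solution. Since $y$
is bounded below, any constant
$K\ge\max\{\sup\underline v,-2\inf y\}$ is an upper solution.

If neither end is a pole, the method of lower and upper solutions
\cite{DH} gives a solution of \eqref{veq} with
$\underline v\le v\le K$ and with the homogeneous boundary conditions.

If an end is a pole, replace it by a nearby interior point, prescribe
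$v=\underline v$ there, and solve in the same way. Let that point tend to
the pole. The bounds $0\le v\le K$ give a subsequence that converges in
$C^2$ on compact subsets of $(a,b)$, and up to any regular end. For the
limit we have $Y=y+v\ge y$, so $Y$ has a pole at each end where $y$ has
one.
\end{proof}

\subsection{Positivity of the energy}
For a solution $w$ of \eqref{NLS}, define
\begin{equation}\label{E}
E[w]=(w')^2-12Yw^2+4w^3,\qquad\text{so that}\qquad E[w]'=-12Y'w^2 .
\end{equation}

\begin{pro}\label{pos}
Assume {\rm(B)}. Let $Y\ge y$ be distinct solutions of \eqref{BVP}, and
let $w=Y-y$. Then $w>0$ and $E[w]>0$ in $(a,b)$.
\end{pro}
\begin{proof}
An interior zero of $w$ would be a double zero, so $w>0$. At an end of
type (D) we have $E[w]=(w')^2>0$. At a pole $p$ we have
$w=O((x-p)^4)$, and hence $E[w]\to0$. By Corollary \ref{well} and
\eqref{E}, $E[w]$ increases strictly on $(a,x_*)$ and decreases strictly
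on $(x_*,b)$. This proves the assertion if the condition at $a$ is (D) or
(P). If it is (N), then $x_*=a$, and only the value at $b$ is needed.
\end{proof}

\section{Intersections and linear analysis}\label{sec3}
\subsection{The problem under assumption (B)}
\begin{pro}\label{once}
Assume {\rm(B)}, and let $y$ solve \eqref{BVP}.
\begin{itemize}
\item[(i)] Any other solution $\tilde y$ of \eqref{P} that satisfies the
condition at $a$ meets $y$ at most once in $(a,b]$.
\item[(ii)] A kernel element at $y$ has no zero in $(a,b)$.
\end{itemize}
\end{pro}
\begin{proof}
(i) Suppose that the two solutions meet at $e_1$ and $e$, where
$a<e_1<e\le b$. They cross transversally at $e_1$, so $\tilde y-y$ takes
both signs in $(a,e)$. The solution $Y$ of Proposition \ref{lift}
therefore differs from both $y$ and $\tilde y$. Hence $z=Y-\tilde y>0$ in
$(a,e)$. By Proposition \ref{pos}, $w=Y-y$ and $E[w]$ are positive in
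$(a,b)$.

We apply Proposition \ref{ratio}, case (a). It shows that
$(y-\tilde y)/w$ is strictly monotone on $(a,e)$. If $e<b$, this quotient
vanishes at both $e_1$ and $e$, which is impossible. If $e=b$, then $Y$,
$y$ and $\tilde y$ all satisfy the condition at $b$, and this contradicts
the last assertion of Proposition \ref{ratio}.

(ii) Write $y=y_\tau$ in the family defined by the condition at $a$, and
let $\psi=\partial_\tau y_\tau$ be a kernel element with an interior zero.
Then $\psi$ takes both signs. For small $h\neq0$, so does $y_{\tau+h}-y$,
and these two solutions meet at some $e\in(a,b)$. We may choose $h$ and
$e$ so that $y_{\tau+h}>y$ somewhere in $(a,e)$. Proposition \ref{lift}
then gives a solution $Y\ge y$ of \eqref{BVP} with $Y\ne y$. By
Proposition \ref{pos}, case (b) of Proposition \ref{ratio} applies on
$(a,b)$. Its last assertion contradicts $\psi(b)=0$.
\end{proof}

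\subsection{The problem under assumption (A)}
\begin{pro}\label{neg}
Assume {\rm(A)}. Let $d$ be the difference of two distinct solutions of
\eqref{BVP}, or a kernel element. Then $d$ has no zero in $(a,b)$.
\end{pro}
\begin{proof}
If $d=y_1-y_2$, put
\[
U=\tfrac12\bigl((y_1')^2-(y_2')^2\bigr)-2(y_1^3-y_2^3).
\]
If $d$ is a kernel element at $y$, put $U=y'd'-6y^2d$. In both cases
\begin{equation}\label{U}
U'=-x\,d',\qquad\text{and}\qquad U=-Qd\ \text{ wherever }d'=0,
\end{equation}
where $Q$ is $2(y_1^2+y_1y_2+y_2^2)$ or $6y^2$. In particular $Q\ge0$.

Suppose that $d(x_1)=0$ with $x_1\in(a,b)$. We may assume $d'(x_1)>0$. On
each side of $x_1$ there is a zero of $d'$ that is not a pole, by the
Neumann condition or by Rolle's theorem. Let $x_0<x_1<x_2$ be the nearest
ones. Then $d'>0$ on $(x_0,x_2)$, and $d(x_0)<0<d(x_2)$. By \eqref{U},
$U(x_0)\ge0\ge U(x_2)$. But $U'>0$ on $(x_0,x_2)$, because $x_2\le0$.
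This is a contradiction.
\end{proof}

\subsection{Counting and non-degeneracy}
\begin{lem}\label{three}
Whatever the boundary conditions, \eqref{BVP} cannot have three solutions
with $y_1>y_2>y_3$ in $(a,b)$.
\end{lem}
\begin{proof}
Let $d_1=y_1-y_2$ and $d_2=y_2-y_3$. Then
\[
W(d_1,d_2)'=6(y_1-y_3)d_1d_2>0,
\]
while $W(d_1,d_2)$ vanishes at both ends by \eqref{ends}.
\end{proof}

\begin{pro}\label{two}
Under {\rm(A)} or {\rm(B)}, problem \eqref{BVP} has at most two solutions.
If it has two, they are strictly ordered in $(a,b)$ and non-degenerate.
\end{pro}
\begin{proof}
Distinct solutions do not intersect in $(a,b)$. Under (A) this is
Proposition \ref{neg}. Under (B) it follows from Proposition
\ref{once}(i), since they already meet at $b$. Lemma \ref{three} now
gives the bound.

Let $y\ne\tilde y$ be solutions, and let $\psi$ be a kernel element at
$y$. By the same two propositions we may take $\psi>0$ in $(a,b)$. For
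$d=\tilde y-y$ we have $W(d,\psi)'=6d^2\psi>0$, which contradicts
\eqref{ends}.
\end{proof}

\section{Existence of solutions and shooting}\label{sec4}
\begin{lem}\label{large}
Let $y_\tau$ be the family defined by a condition at $e$, and let
$\delta>0$. For all large $|\tau|$, the continued solution $y_\tau$ has a
pole in $(e,e+\delta)$ and a pole in $(e-\delta,e)$.
\end{lem}
\begin{proof}
Let $I$ be either interval. Suppose that $|\tau_n|\to\infty$ and that
$y_n=y_{\tau_n}$ has no pole in $I$. Take $\zeta\in C_0^\infty(I)$ equal
to $1$ on a subinterval $J$. Multiplying \eqref{P} by $\zeta^4$ and
integrating, we obtain
\[
6\int y_n^2\zeta^4=\int y_n(\zeta^4)''+\int x\zeta^4
\le C\int|y_n|\zeta^2+C .
\]
So $y_n$ is bounded in $L^2(J)$, and $y_n''$ is bounded in $L^1(J)$. It
follows that $y_n$ is bounded in $C^1(J)$. Along a subsequence, the
Cauchy data at a point of $J$ converge to those of a solution $y_*$.

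We now use (F2). If $y_*$ is regular at $e$, then $(y_n(e),y_n'(e))$
converges, and $\tau_n$ is bounded. If $y_*$ has a pole at $e$, then
$y_n=y_{p_n,c_n}$ with $p_n\to e$ and $c_n$ convergent. For (D) or (N)
this is incompatible with the fixed value of $y_n(e)$ or $y_n'(e)$. For
(P) it gives $p_n=e$, and $\tau_n=c_n$ is bounded. Every case is
contradictory.
\end{proof}

Let $y_\tau$ be the family defined by the condition at $a$. According as
the condition at $b$ is (D), (N) or (P), we set
\begin{equation}\label{S}
S(\tau)=y_\tau(b)-\beta,\qquad S(\tau)=y_\tau'(b)-\beta,\qquad
\text{or}\qquad S(\tau)=b-p_+(y_\tau).
\end{equation}
In the first two cases we put $S(\tau)=+\infty$ when $p_+(y_\tau)\le b$.
By (F1) and (F2), $S$ is continuous with values in $[-\infty,\infty]$,
and analytic where it is finite. Its zeros are the solutions of
\eqref{BVP}. Such a solution is degenerate exactly when $S'(\tau)=0$; for
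(P) this follows from \eqref{basis}. By Lemma \ref{large},
\begin{equation}\label{Spos}
S(\tau)>0\quad\text{for all large }|\tau|.
\end{equation}

\begin{pro}\label{sharp}
Let $-1<\kappa<1$ and $n\in\mathbb N$. For every large $b$ there are
$a<b$ and $\alpha\in\mathbb R$ such that \eqref{BVP}, with $y(a)=\alpha$
and $y(b)=\kappa\sqrt{b/6}$, has at least $n$ solutions.
\end{pro}
\begin{proof}
Let $u_\sigma$ solve $u''=6(u^2-1)$ with $u(0)=\kappa$ and
$u'(0)=\sigma$. We take $0\le\sigma\le\sigma_*$, where $\sigma_*>0$ gives
the homoclinic orbit. These solutions are global and nonconstant. The
angle through which $(u_\sigma+1,u_\sigma')$ turns over $[-L,0]$ is
therefore continuous in $\sigma$. It is at most $2\pi$ for
$\sigma=\sigma_*$. For the periodic orbit $\sigma=0$, it tends to
infinity with $L$.

Hence, for a large fixed $L$, there are $\sigma_0<\dots<\sigma_n$ at which
$u_\sigma(-L)+1$ has alternating signs. For large $b$, the solutions of
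\eqref{scaled} with the same initial data exist on $[-L,0]$, and these
signs persist. So $n$ of them satisfy $u(-L)=-1$. Take $a=b-L/\lambda$
and $\alpha=-\lambda^2$.
\end{proof}

\section{Proof of the main results}\label{sec5}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $y_1$ be escaping, and suppose that it meets $y_2$ at $e_1<e_2<e_3$.
If $p_+(y_1)<\infty$, take $a=e_1$ and $b=p_+(y_1)$. Then $y_1$ solves a
problem \eqref{BVP} that satisfies (B), and $y_2$ satisfies the same
condition at $a$. This contradicts Proposition \ref{once}(i).

If $p_+(y_1)=\infty$, then $e_2$ and $e_3$ are transversal crossings.
Choose $x_1>e_3$ such that $y_1>0$ on $[x_1,\infty)$. Let $\hat y_1$ have
the same value as $y_1$ at $x_1$, and a slightly larger slope. Then
$v=\hat y_1-y_1$ satisfies $v''\ge6v^2$ for $x>x_1$, so $\hat y_1$ has a
right pole.

Transversal crossings persist under this perturbation. If $e_1$ is a
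common pole, we also replace $y_2=y_{e_1,c}$ by $y_{\hat e_1,c}$, where
$\hat e_1$ is the left pole of $\hat y_1$. The perturbed pair still meets
three times, which we have just excluded.

Finally, if neither solution is escaping, both are asymptotic to
$-\sqrt{x/6}$ by \eqref{kap}. Their difference solves
$d''=6(y_1+y_2)d$, and so it has infinitely many zeros by Sturm's
comparison theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{Spos}, a simple zero of $S$ is never its only zero. So a unique
solution is degenerate, and the first assertion follows from Proposition
\ref{two}.

For a condition (D) or (N) at $b$, let $\beta_*$ be the minimum of
$S+\beta$. This function of $\tau$ does not depend on $\beta$, and it
equals $+\infty$ for large $|\tau|$. There is no solution for
$\beta<\beta_*$, and there are at least two for $\beta>\beta_*$. For
$\beta=\beta_*$ there is a degenerate solution, which is then the only
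one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $y$ be an escaping solution of \eqref{BVP}. It meets every other
solution at $a$ and $b$, and hence nowhere in between, by Theorem
\ref{T1}. Suppose that $y_2>y$ is a solution, and let $y_3$ be a third
one. Lemma \ref{three} excludes $y_3<y$, so $y_3>y$. Proposition
\ref{lift} gives a solution $Y\ge\max\{y_2,y_3\}$. It differs from one of
these two, say from $y_2$. Then $Y>y_2>y$, again contrary to Lemma
\ref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Put $b=x_0$. Let $f(\tau)$ denote any of $\ell,m,k$, as a function of its
second variable, and let $y_\tau$ be the corresponding family. The
function $f$ is analytic, jointly with $x_0$. For $m$ this uses
$y''(m)>0$, which follows from Lemma \ref{trap}. We have $f<b$, and
$f\to b$ as $|\tau|\to\infty$ by Lemma \ref{large}.

\emph{Step 1: there is one critical point.} The equation $f(\tau)=a$
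describes the solutions of \eqref{BVP} with conditions (P)--(P), (N)--(P)
or (P)--(N) respectively, where $\gamma=0$. The first two problems satisfy
(B), and the third satisfies (A).

Let $\psi=\partial_\tau y_\tau$. If the left end is a pole, write
$y_\tau=y_{f(\tau),C(\tau)}$, so that
$\psi=f'\partial_py+C'\partial_cy$. If $f=m$, then
$\psi'(a)=-y''(a)f'$. In either case, $f'(\tau)=0$ exactly when $y_\tau$
is degenerate.

By Proposition \ref{two}, a critical value of $f$ is therefore attained
only once. Every value in $(\min f,b)$ is attained at least twice. So the
minimizer $\tau_*$ is unique, and it is the only critical point.

\emph{Step 2: the minimum is non-degenerate.} At $\tau_*$, the function
$\psi$ is a kernel element that is positive near $b$. By Propositions
\ref{once} and \ref{neg}, it is positive in $(a,b)$. The function
$\chi=\partial_\tau^2y_\tau$ satisfies $\chi''=12y\chi+12\psi^2$, and
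$W(\chi,\psi)(b)=0$. Hence
\[
W(\chi,\psi)(a)=-12\int_a^b\psi^3\,dx<0 .
\]
If $a$ is a pole, then $\psi=C'\partial_cy$ with $C'>0$, and
$\chi=f''\partial_py+O((x-a)^4)$. By \eqref{basis},
$W(\chi,\psi)(a)=-14f''C'$. If $f=m$, we differentiate
$y_\tau'(f(\tau))=0$ twice and find
$W(\chi,\psi)(a)=-y''(a)\psi(a)f''$. In both cases $f''(\tau_*)>0$. By the
implicit function theorem, $\tau_*$ and $\min f$ are analytic in $x_0$.

\emph{Step 3: the extremal problems.} Consider a competitor in one of the
three infima, and let $a$ be its left pole, or its critical point in the
case of $X_{\min}$. Form the function $S$ of \eqref{S} for the
corresponding problem of Step 1. It is nonpositive at the competitor, so
it has a zero by \eqref{Spos}. Thus $a$ is a value of $f$, and the
infimum is at least $\min f$.

Conversely, the minimizer of $k$ is itself a competitor for $X_-(x_0)$.
The solutions $y_{x_0+\varepsilon,\tau_*}$, with small $\varepsilon>0$,
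are competitors for $X(x_0)$ or $X_{\min}(x_0)$. Letting
$\varepsilon\to0$, we see that each infimum equals $\min f$.

Call a competitor \emph{strict} if it is regular at $x_0$ (first two
problems), or if $y'(x_0)<0$ (third problem). A strict competitor remains
one when the point $a$ is moved slightly to the left, with the parameter
at $a$ kept fixed. It is therefore not extremal. So an extremal solution
belongs to the family $y_\tau$, and it must be $y_{\tau_*}$.

Next, let $x_0<x_1$. The extremal solution for $x_1$ either has
$a\ge x_0$, or is a strict competitor for $x_0$. In the third problem this
uses the convexity of solutions in $x\le0$. In both cases the infimum for
$x_0$ is strictly smaller than that for $x_1$.

Finally, a solution with left pole $X_-(x_0)$ cannot have $y'(x_0)<0$. Its
minimum thus lies at or to the left of $x_0$, and it lies at $x_0$ only
for $y_{\tau_*}$. This proves the assertion about $\Xi_{\min}$.
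\end{proof}

\begin{rem}
The upper bound of \cite{HT,S} follows for arbitrary data: at most two
solutions on $[a,\infty)$ satisfy $y(a)=\alpha$ and $y-\sqrt{x/6}\to0$.
Indeed, suppose that two of them cross at some $e>a$. Give the one that is
lower beyond $e$ a slightly larger slope at a distant point. It acquires a
pole, and hence a third crossing, contrary to Theorem \ref{T1}. So the
solutions are ordered. Their differences are eventually convex and tend to
zero, and so the proof of Lemma \ref{three} applies on $(a,\infty)$.
\end{rem}

\appendix
\section{Monotonicity of quotients for problem \eqref{NLS}}\label{app}
Case (a) below is the comparison argument of \cite{KYY,SW}, adapted to our
boundary conditions. Case (b) is its linearization.

\begin{pro}\label{ratio}
Let $Y$ and $y$ solve \eqref{BVP}, and suppose that $w=Y-y$ and $E[w]$ are
positive in $(a,b)$. Let $e\in(a,b]$, and consider either of the following
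cases.
\begin{itemize}
\item[(a)] $z=Y-\tilde y>0$ in $(a,e)$ and $d=\pm(z-w)$, where
$\tilde y\neq y$ is a solution of \eqref{P} on $(a,e)$ that satisfies the
condition at $a$.
\item[(b)] $z=w$ and $d=\pm\partial_\tau y_\tau$, where $y=y_\tau$ in the
family defined by the condition at $a$.
\end{itemize}
Choose the sign so that $d>0$ near $a$. Then $(d/w)'<0$ in $(a,e)$.
Moreover, if $e=b$ and the condition at $b$ is {\rm(D)} or {\rm(P)}, then
$\tilde y$ does not satisfy that condition in case {\rm(a)}, and $d$ is
not a kernel element in case {\rm(b)}.
\end{pro}
\begin{proof}
Set
\[
\vartheta=\frac dw,\qquad F=(wz)'\vartheta'+4wz^2\vartheta .
\]
We claim that
\begin{equation}\label{ids}
(w^2\vartheta')'=-6w^2z\,\vartheta,\qquad
F'=-2\,\frac zw\,E[w]\,\vartheta' .
\end{equation}
In both cases $d''=(12Y-6w-6z)d$, which together with \eqref{NLS} gives
the first identity.

In case (a), put $\theta=z/w$, so that $\vartheta=\pm(\theta-1)$. Then
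\[
E[z]-\theta^2E[w]=(z')^2-\theta^2(w')^2+4z^2(z-w)=\pm F .
\]
By \eqref{E}, $E[z]'=\theta^2E[w]'$. Hence
$\pm F'=-2\theta\theta'E[w]$, as claimed.

In case (b), put $H=2w'd'-24Ywd+12w^2d$. Direct computation gives
\[
H'=-24Y'wd=2\vartheta E[w]',\qquad F=H-2\vartheta E[w],
\]
and therefore $F'=-2\vartheta'E[w]$. This proves \eqref{ids}.

By \eqref{ends}, $\vartheta$ is analytic at $a$, $\vartheta(a)>0$, and
$w^2\vartheta'$ vanishes at $a$. If the condition at $a$ is (D) or (P),
then $w(a)=z(a)=0$, and so $F(a)=0$. If it is (N), then
$\vartheta'(a)=0$, and so $F(a)\ge0$. The first identity in \eqref{ids}
shows that $\vartheta'<0$ just to the right of $a$.

Suppose that $\vartheta'$ has a first zero $x_1\in(a,e)$. By the second
identity, $F$ increases strictly on $(a,x_1)$. Hence
\[
0<F(x_1)=4wz^2\vartheta\big|_{x=x_1}.
\]
Since $\vartheta$ decreases on $(a,x_1)$, it is positive there. The first
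identity then gives $w^2\vartheta'<0$ at $x_1$, a contradiction. Thus
$\vartheta'<0$ in $(a,e)$, and $F$ is positive and increasing there.

Finally, suppose that the last assertion fails. Then $w$ and $z$ vanish at
$b$, and $\vartheta$ is analytic at $b$ by \eqref{ends}. So $F(b)=0$,
which is impossible.
\end{proof}

\end{document}
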